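\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Cat}[1]{\mathcal{#1}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\CLat}{\mathsf{CLat}_{\wedge}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Powf}{\mathcal{P}_\omega}
\newcommand{\theory}{\mathit{th}}
\newcommand{\sem}{{\llbracket - \rrbracket}}
\newcommand{\lift}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Logics for Coinductive Predicates via Test Suites]{Logics for Coinductive
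Predicates:\\ A Short Proof via Test Suites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kupke and Rot generalised the Hennessy-Milner theorem to coinductive predicates
in a fibration and logics presented by a dual adjunction. We give an
order-theoretic proof of their adequacy and expressiveness criteria, under the
original hypotheses. The proof rests on one observation: when families of
predicates are preordered by factorisation, the semantics of the logic is the
least family closed under the modalities. Closure yields expressiveness, and
leastness yields adequacy. There is no need to lift the logic to the total
category, to characterise theory maps as unique solutions, or to invert the
initial algebra.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hennessy-Milner theorem}~\cite{HM85} says that a coinductive comparison
of states, such as bisimilarity, agrees with a comparison by modal formulas. It
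has two halves: formulas respect the coinductive comparison (\emph{adequacy}),
and they suffice to determine it (\emph{expressiveness}). Kupke and
Rot~\cite{KR21} formulated both halves for arbitrary coinductive predicates on
coalgebras, including similarity, divergence and behavioural distances. Their
main result~\cite[Theorems~3.5 and~3.7]{KR21} derives each half from an
inequality about the one-step semantics of the logic.

In this paper we give a simpler proof of that result. It has two ingredients.
\begin{enumerate}
\item \emph{Test suites.} Let $PX$ be the object of predicates on a state space
$X$. We regard every arrow $v$ into $PX$ as a family of tests, and preorder these
arrows by factorisation. Applying one layer of modalities to $v$ gives a new
family $v^+$. By initiality, the semantics of the logic is a least $v$ such that
$v^+$ factors through $v$.
\item \emph{Kernels.} Each family $v$ induces a comparison $K(v)$ of states, and
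$K$ reverses the order. The two one-step inequalities compare $K(v^+)$ with one
unfolding of the coinductive definition at $K(v)$.
\end{enumerate}
Each half of the theorem is then a short chain of inequalities in one lattice.

The proofs in~\cite{KR21} are not long, and the saving lies mainly in the theory
they rely on. For adequacy, Kupke and Rot construct a second logic, on the total
category of the fibration, turn the coinductive predicate into a coalgebra there,
and identify the projection of its theory map with the original theory map. They
use twice, in two different categories, a result recalled without proof: the
theory map is the unique solution of a recursive equation. Our proof needs
neither these constructions nor that result. For expressiveness the gain is
smaller. We keep their coinductive step, but remove the inversion of the initial
algebra and the lemma on reindexing along isomorphisms~\cite[Lemma~3.6]{KR21}.
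Beyond the definitions and their elementary consequences recalled in
Section~\ref{sec:prelims}, we use only the Knaster-Tarski theorem.

The same viewpoint shortens the applications. The adequacy criterion asks for a
certain left adjoint. For logics with propositional connectives its construction
takes several pages in~\cite[Section~2.3]{KR21}; here it takes one paragraph
(Proposition~\ref{prop:variety}).

\subsection*{Related work}

The closest work is that of Beohar, Gurke, K\"onig and Messing~\cite{BGKM23},
extended to coalgebras in~\cite{BGK24}. They obtain Hennessy-Milner theorems by
transporting a least fixed point along a Galois connection between complete
lattices, one of which consists of sets of predicates. We owe the
order-theoretic strategy to them. Their theorem does not directly give the one
in~\cite{KR21}, where formulas live in an arbitrary category, and neither an
object of truth values nor a complete lattice of sets of predicates is given.
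What we add is that the factorisation preorder can take the place of that
lattice. It need not have joins, but the hypotheses of~\cite{KR21} supply the only
two extremal elements that the argument requires.

The term \emph{test suite}, and the idea of describing process relations by
families of tests closed under modalities, come from Klin~\cite{Klin04,Klin05}.
Lemma~\ref{lem:induction} is a form of the familiar induction principle for
initial algebras (cf.~\cite{HJ98}). The chain of inequalities for adequacy
follows the standard proof of the fusion rule for least fixed
points~\cite{MPC95}; see~\cite{Hinze11} for a categorical version of that rule.

Among later developments of~\cite{KR21}, the paper~\cite{BKKM22} applies its
criteria to coalgebras with side effects, \cite{KKKRH21} treats expressiveness
for codensity liftings, and~\cite{TBKR23} relates expressiveness to preservation
of fixed points when coalgebras are mapped along an adjunction. To our knowledge,
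the reduction of the general criteria to the factorisation preorder has not
appeared before.

\subsection*{Outline}
Section~\ref{sec:prelims} recalls the definitions. Section~\ref{sec:main}
contains the statement of the criteria and the whole proof.
Section~\ref{sec:examples} gives examples, and Section~\ref{sec:future} mentions
two remaining questions.

\section{Preliminaries}\label{sec:prelims}

Let $B \colon \Cat{C} \to \Cat{C}$ be a functor. A \emph{$B$-coalgebra}
$(X,\gamma)$ is an arrow $\gamma \colon X \to BX$. For a functor
$L \colon \Cat{D} \to \Cat{D}$, an \emph{$L$-algebra} $(A,a)$ is an arrow
$a \colon LA \to A$, and an algebra morphism $h \colon (A,a) \to (A',a')$ is an
arrow with $h \circ a = a' \circ Lh$.

\subsection{Fibrations and Coinductive Predicates}

Given a functor $p \colon \Cat{E} \to \Cat{C}$, an object or arrow of $\Cat{E}$
lies \emph{above} its image under $p$. The objects above $X$, with the arrows
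above its identity, form the \emph{fibre} $\Cat{E}_X$. A
\emph{$\CLat$-fibration} is a fibration whose fibres are complete lattices and
whose reindexing maps $f^* \colon \Cat{E}_Y \to \Cat{E}_X$, for
$f \colon X \to Y$, preserve meets. Reindexing is monotone, satisfies
$(g \circ f)^* = f^* \circ g^*$, and is characterised by
\begin{equation}\label{eq:above}
  R \leq f^*(S) \quad\Longleftrightarrow\quad
  \text{there is an arrow $R \to S$ above $f$.}
\end{equation}
The basic example has binary relations above sets, with inverse image as
reindexing.

A \emph{lifting} of $B$ is a functor $\lift{B} \colon \Cat{E} \to \Cat{E}$ with
$p \circ \lift{B} = B \circ p$. Applying $\lift{B}$ to the arrow $f^*(S) \to S$
above $f$ gives, by~\eqref{eq:above},
\begin{equation}\label{eq:lax}
  \lift{B}(f^*(S)) \leq (Bf)^*(\lift{B}S) \,.
\end{equation}
If this is always an equality, $(\lift{B},B)$ is a \emph{fibration map}. A
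coalgebra $(X,\gamma)$ determines the monotone map
\[
  b \colon \Cat{E}_X \to \Cat{E}_X \,, \qquad b(R) = \gamma^*(\lift{B}R) \,.
\]
Its greatest fixed point $\nu b$ is the \emph{coinductive predicate} given by
$\lift{B}$ on $(X,\gamma)$~\cite{HJ98,HKC18}. By the Knaster-Tarski theorem,
$\nu b$ exists and is the greatest $R$ with $R \leq b(R)$.

\subsection{Logics via Dual Adjunctions}

Let $P \dashv Q \colon \Cat{C} \leftrightarrows \Cat{D}^{\op}$ be an adjunction
with unit $\eta$. We write arrows in $\Cat{D}$ rather than $\Cat{D}^{\op}$, so
that $P$ and $Q$ are contravariant. Transposition is a bijection sending
$v \colon A \to PX$ to $v^\flat = Qv \circ \eta_X \colon X \to QA$, and it is
natural:
\begin{equation}\label{eq:transpose}
  (Pf \circ v \circ h)^\flat = Qh \circ v^\flat \circ f \,.
\end{equation}

A \emph{logic} $(L,\delta)$ consists of a functor $L \colon \Cat{D} \to \Cat{D}$
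with an initial algebra $\alpha \colon L\Phi \to \Phi$ of formulas, and a natural
transformation $\delta \colon BQ \Rightarrow QL$~\cite{PMW06,Klin07}. The
\emph{mate} $\widehat{\delta}_X \colon LPX \to PBX$ is the arrow whose transpose
is $\delta_{PX} \circ B\eta_X$. A coalgebra $(X,\gamma)$ thus gives an algebra
\[
  c = P\gamma \circ \widehat{\delta}_X \colon LPX \to PX \,.
\]
The \emph{semantics} is the unique algebra morphism
$\sem \colon (\Phi,\alpha) \to (PX,c)$, and the \emph{theory map} is its
transpose $\theory = \sem^\flat \colon X \to Q\Phi$.

\section{Adequacy \& Expressiveness}\label{sec:main}

The setting and the two properties to be proved are exactly those
of~\cite[Section~3]{KR21}.

\begin{assumption}
The following data are fixed in this section:
\begin{enumerate}
\item a functor $B \colon \Cat{C} \to \Cat{C}$;
\item a $\CLat$-fibration $p \colon \Cat{E} \to \Cat{C}$ and a lifting $\lift{B}$
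of $B$;
\item an adjunction $P \dashv Q \colon \Cat{C} \leftrightarrows \Cat{D}^{\op}$
and a logic $(L,\delta)$;
\item a functor $\lift{Q} \colon \Cat{D}^{\op} \to \Cat{E}$ with
$p \circ \lift{Q} = Q$, which specifies how theories are compared.
\end{enumerate}
\end{assumption}

\begin{definition}
The logic is \emph{adequate} if $\nu b \leq \theory^*(\lift{Q}\Phi)$ on every
$B$-coalgebra, and \emph{expressive} if $\theory^*(\lift{Q}\Phi) \leq \nu b$ on
every $B$-coalgebra.
\end{definition}

\subsection{Test suites and their kernels}

Fix an arbitrary coalgebra $(X,\gamma)$.

\begin{definition}
A \emph{test suite} is an arrow $v \colon A \to PX$ in $\Cat{D}$, with any domain
$A$. We write $w \sqsubseteq v$ if $w = v \circ h$ for some $h$. The
\emph{successor} and the \emph{kernel} of $v$ are
\[
  v^+ = c \circ Lv \colon LA \to PX
  \qquad\text{and}\qquad
  K(v) = (v^\flat)^*(\lift{Q}A) \in \Cat{E}_X \,.
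\]
\end{definition}

The semantics is a test suite, with kernel $K(\sem) = \theory^*(\lift{Q}\Phi)$.
It is least among the test suites closed under successor.

\begin{lemma}\label{lem:induction}
We have $\sem^+ \sqsubseteq \sem$. If $u^+ \sqsubseteq u$, then
$\sem \sqsubseteq u$.
\end{lemma}
\begin{proof}
For $u \colon A \to PX$, the relation $u^+ \sqsubseteq u$ says that
$c \circ Lu = u \circ a$ for some $a$, that is, $u$ is an algebra morphism from
some $(A,a)$ to $(PX,c)$. This holds for $\sem$. If it holds for $u$, take the
algebra morphism $h \colon (\Phi,\alpha) \to (A,a)$. Then $\sem = u \circ h$ by
initiality.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $v \colon A \to PX$ be a test suite.
\begin{enumerate}
\item If $w \sqsubseteq v$, then $K(v) \leq K(w)$.
\item If $\lift{B}\,\lift{Q}A \leq \delta_A^*(\lift{Q}LA)$, then
$b(K(v)) \leq K(v^+)$.
\item If $\delta_A^*(\lift{Q}LA) \leq \lift{B}\,\lift{Q}A$ and $(\lift{B},B)$ is
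a fibration map, then $K(v^+) \leq b(K(v))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w = v \circ h$. The arrow $K(v) \to \lift{Q}A$ above $v^\flat$, followed by
$\lift{Q}h$, lies above $Qh \circ v^\flat = w^\flat$. So (1) follows
from~\eqref{eq:above}.

Put $g = B(v^\flat) \circ \gamma$. By~\eqref{eq:transpose} and naturality of
$\delta$,
\[
  (v^+)^\flat
  = QLv \circ \delta_{PX} \circ B\eta_X \circ \gamma
  = \delta_A \circ BQv \circ B\eta_X \circ \gamma
  = \delta_A \circ g \,.
\]
Hence $K(v^+) = g^*(\delta_A^*(\lift{Q}LA))$. By~\eqref{eq:lax} we have
$b(K(v)) \leq g^*(\lift{B}\,\lift{Q}A)$, with equality for a fibration map. Now
(2) and (3) follow by monotonicity of $g^*$.
\end{proof}

\subsection{The sufficient conditions}

Adequacy comes from the leastness of $\sem$.

\begin{theorem}[{\cite[Theorem~3.5]{KR21}}]\label{thm:adequate}
If $\lift{B}\,\lift{Q}A \leq \delta_A^*(\lift{Q}LA)$ for all $A$ in $\Cat{D}$,
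and $\lift{Q}$ has a left adjoint, then $(L,\delta)$ is adequate.
\end{theorem}
\begin{proof}
Let $R = \nu b$. There is a largest test suite $u$ with $R \leq K(u)$. Indeed,
let $e \colon R \to \lift{Q}A$ be the unit at $R$ of the assumed adjunction, and
define $u$ by $u^\flat = p(e)$. Then $R \leq K(u)$ by~\eqref{eq:above}. If also
$R \leq K(v)$, the witnessing arrow above $v^\flat$ has the form
$\lift{Q}h \circ e$. Applying $p$ gives $v^\flat = (u \circ h)^\flat$, so
$v \sqsubseteq u$.

By Lemma~\ref{lem:kernel}(2),
\[
  R \;\leq\; b(R) \;\leq\; b(K(u)) \;\leq\; K(u^+) \,.
\]
Since $u$ is largest, $u^+ \sqsubseteq u$. Thus $\sem \sqsubseteq u$ by
Lemma~\ref{lem:induction}, and $R \leq K(u) \leq K(\sem)$ by
Lemma~\ref{lem:kernel}(1).
\end{proof}

Expressiveness comes from the closure of $\sem$ under successor.

\begin{theorem}[{\cite[Theorem~3.7]{KR21}}]\label{thm:expressive}
If $(\lift{B},B)$ is a fibration map and
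$\delta_\Phi^*(\lift{Q}L\Phi) \leq \lift{B}\,\lift{Q}\Phi$, then $(L,\delta)$ is
expressive.
\end{theorem}
\begin{proof}
Since $\sem^+ \sqsubseteq \sem$, parts (1) and (3) of Lemma~\ref{lem:kernel} give
\[
  K(\sem) \;\leq\; K(\sem^+) \;\leq\; b(K(\sem)) \,.
\]
Hence $K(\sem) \leq \nu b$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:adequate} uses less than its hypotheses provide.
On a given coalgebra, it needs only a largest test suite $u$ with
$\nu b \leq K(u)$, and the single inequality $b(K(u)) \leq K(u^+)$. Factorisations
through $u$ need not be unique, and $\delta$ need not lift to a natural
transformation $\lift{B}\,\lift{Q} \Rightarrow \lift{Q}L$.
\end{remark}

\section{Examples}\label{sec:examples}

We show how largest test suites are found in practice, illustrate the result on
similarity, and identify its order-theoretic special case.

\subsection{Logics with propositional connectives}

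Let $\V$ be a complete lattice. In the $\CLat$-fibration $\Rel_\V \to \Set$, the
objects above $X$ are the maps $R \colon X \times X \to \V$, and the arrows
$R \to S$ are the functions $f$ with $R(x,y) \leq S(f(x),f(y))$ for all $x,y$.
Let $\Cat{D}$ be a variety of algebras, whose operations are the propositional
connectives. Fix an algebra $\Omega$ of truth values in $\Cat{D}$ and a map
$r \colon \Omega \times \Omega \to \V$. Take the usual adjunction given by
$PX = \Omega^X$ and $QA = \Hom(A,\Omega)$, where $v^\flat(x)(a) = v(a)(x)$, and
compare theories by
\[
  (\lift{Q}A)(\phi,\psi) = \bigwedge_{a \in A} r(\phi(a),\psi(a)) \,.
\]
Precomposing $\phi$ and $\psi$ with a homomorphism can only increase this meet,
so $\lift{Q}$ is a functor above $Q$. The next statement is obtained
in~\cite{KR21} from Proposition~2.11 (on algebras for general set functors),
Remark~2.12 and Corollary~2.13, by lifting the signature functor and its strength
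to $\Rel_\V$. The left adjoint below is theirs. Viewing it as a test suite
removes the need for those liftings.

\begin{proposition}\label{prop:variety}
Suppose that every basic operation $o$, of arity $n \geq 0$, satisfies
\[
  \bigwedge_{i=1}^{n} r(s_i,t_i) \leq r(o(s_1,\dots,s_n),o(t_1,\dots,t_n))
  \qquad\text{for all } s_i,t_i \in \Omega \,.
\]
Then $\lift{Q}$ has a left adjoint.
\end{proposition}
\begin{proof}
For $R$ above $X$, let $A_R$ be the set of all $k \in \Omega^X$ with
$R(x,y) \leq r(k(x),k(y))$ for all $x,y$. Operations on $\Omega^X$ are pointwise,
so $A_R$ is a subalgebra by the hypothesis. A test suite
$v \colon A \to \Omega^X$ has kernel
$K(v)(x,y) = \bigwedge_{a \in A} r(v(a)(x),v(a)(y))$. Hence $R \leq K(v)$ iff $v$
takes its values in $A_R$. By~\eqref{eq:above}, transposition therefore restricts
to a bijection $\Cat{D}(A,A_R) \cong \Rel_\V(R,\lift{Q}A)$, natural in $A$.
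\end{proof}

\subsection{Similarity}

We revisit~\cite[Section~4.3]{KR21}. Let $BX = (\Powf X)^{\Act}$, where $\Powf$ is
the finite powerset functor, and let $\V = \{0 < 1\}$. The lifting $\lift{B}R$
relates $t_1$ to $t_2$ if, for every label $\ell$, each element of $t_1(\ell)$ is
$R$-related to some element of $t_2(\ell)$. It commutes with inverse images, so it
is a fibration map, and $\nu b$ is similarity.

Let $\Cat{D}$ be the variety of meet-semilattices with top, let
$\Omega = \{0 < 1\}$, and let $r$ be its order. The operations are monotone, so
Proposition~\ref{prop:variety} applies. The largest test suite for similarity
consists of the sets of states that are upwards closed under it. Let $LA$ be free
on generators $\langle \ell \rangle a$, for $\ell \in \Act$ and $a \in A$, and put
$\delta_A(t)(\langle \ell \rangle a) = \bigvee_{\phi \in t(\ell)} \phi(a)$.

The pointwise order on $QLA$ can be checked on generators. So
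$\delta_A^*(\lift{Q}LA)$ relates $t_1$ to $t_2$ iff, whenever
$\phi \in t_1(\ell)$ and $\phi(a) = 1$, some $\psi \in t_2(\ell)$ has
$\psi(a) = 1$. This holds for every pair in $\lift{B}\,\lift{Q}A$. For a pair
outside $\lift{B}\,\lift{Q}A$ we use the classical argument of~\cite{HM85}. Some
$\phi \in t_1(\ell)$ is below no $\psi \in t_2(\ell)$. For each such $\psi$ choose
$a_\psi$ with $\phi(a_\psi) = 1$ and $\psi(a_\psi) = 0$. The finite meet
$a = \bigwedge_\psi a_\psi$ then violates the condition. Thus
$\lift{B}\,\lift{Q}A = \delta_A^*(\lift{Q}LA)$. By Theorems~\ref{thm:adequate}
and~\ref{thm:expressive}, $y$ simulates $x$ iff every formula built from $\top$,
$\wedge$ and diamonds that holds at $x$ also holds at $y$.

\subsection{Fixed point fusion}

Let $\Cat{C}$ be the category with one object and one arrow, and let $\Cat{D}$
and $\Cat{E}$ be complete lattices. Then $P$ selects the top of $\Cat{D}$, test
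suites are the elements of $\Cat{D}$, successor is $L$, and $K$ is the antitone
map $\lift{Q}$. Theorem~\ref{thm:adequate} now reads: if $\lift{Q}$ sends all
joins to meets and $\lift{B} \circ \lift{Q} \leq \lift{Q} \circ L$, then
$\nu\lift{B} \leq \lift{Q}(\mu L)$, where $\mu L$ is the least fixed point of $L$.
Up to reversing the order of $\Cat{E}$, this is the fusion rule of~\cite{MPC95}.
Every proof of the adequacy criterion therefore proves that rule, and
Section~\ref{sec:main} shows that the usual argument for the rule already covers
the general case.

This instance also shows that the hypothesis on $\lift{Q}$ cannot just be
omitted. Take $\Cat{E} = \{0 < 1\}$, let $\lift{B}$ be the identity and let
$\lift{Q}$ be constantly $0$. The one-step inequality holds, but
$\nu\lift{B} = 1$ and $\lift{Q}(\mu L) = 0$.

\section{Future work}\label{sec:future}

We derived both criteria of Kupke and Rot from the description of the semantics
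as a least closed test suite. Their alternative route to expressiveness, through
initial and final sequences~\cite[Section~5]{KR21}, is independent of these
criteria, and we have not tried to simplify it. It would also be interesting to
know how much of the compositional theory of~\cite{BGKM23} carries over to the
preorder of test suites. Combining two logics is done there by taking joins, and
this should correspond to assuming coproducts in $\Cat{D}$.

\end{document}
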